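\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[A short proof of a finite index theorem]{A short proof of the finite
index theorem for preperiodic points of unicritical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f(x)=x^q+c$ be defined over a number field, where $q$ is a power of a
prime $p$ and $c$ is integral at some prime above $p$. Han and Tucker proved
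that when $f$ is not post-critically finite, the iterated Galois group of a
strictly preperiodic point has finite index in the generic iterated Galois
group.

We give a short proof. It rests on the fact that the numbers $z-c$, as $z$
runs over the whole preimage tree, are pairwise coprime away from a fixed
finite set of primes. The only input beyond basic algebraic number theory is
Siegel's theorem on integral points.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

Let $f$ be a polynomial of degree at least $2$ over a number field $K$, with
iterates $f^n$, and let $\beta\in\Kbar$. Put
\[
K_n(\beta)=K(f^{-n}(\beta)),\qquad G_n(\beta)=\Gal(K_n(\beta)/K(\beta)),
\]
and write $K_\infty(\beta)$ for the union of these fields and
$G_\infty(\beta)$ for the inverse limit of these groups. Replacing $\beta$ by a
transcendental $t$ gives the generic groups $\bG_n$ and $\bG_\infty$. If all
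the polynomials $f^n(x)-\beta$ are separable, then specializing $t$ to $\beta$
embeds $G_n(\beta)$ in $\bG_n$, compatibly as $n$ varies. In analogy with
Serre's open image theorem, one asks when $G_\infty(\beta)$ has finite index in
$\bG_\infty$; see \cite{Question, Survey}.

Recall that a point is {\bf preperiodic} if its forward orbit is finite, and
{\bf strictly preperiodic} if in addition it is not periodic. Our purpose is to
give a simpler proof of the following theorem of Han and Tucker. We state it in
its stronger form \cite[Theorem~5.3]{HT}, which contains
\cite[Theorem~1.2]{HT} as the case where $c$ is an algebraic integer.

\begin{thm}\label{main}
Let $q>1$ be a power of a prime $p$, and let $f(x)=x^q+c$ be defined over a
number field $K$. Assume that $v_\fp(c)\ge0$ for some prime $\fp$ of $K$ above
$p$, and that $0$ is not preperiodic for $f$. Then
\[
[\bG_\infty:G_\infty(\beta)]<\infty
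\]
for every strictly preperiodic point $\beta\in\Kbar$.
\end{thm}

The same argument gives their disjointness theorem
\cite[Theorems~1.3 and~5.4]{HT}.

\begin{thm}\label{disjoint}
With $K$ and $f$ as in Theorem~\ref{main}, let $\beta_1,\dots,\beta_s\in\Kbar$
be preperiodic points such that $f^m(\beta_j)\ne\beta_k$ whenever $j\ne k$ and
$m\ge0$. Then for every $j$, the intersection of $K_\infty(\beta_j)$ with the
compositum $\prod_{k\ne j}K_\infty(\beta_k)$ is a finite extension of $K$.
\end{thm}

The proof in \cite{HT} follows the method of \cite{BT, Uni}. A theorem of Jones
and Levy \cite{JL} and Capelli's lemma are used to cut the preimage tree into
subtrees on whose levels Galois acts transitively. Faltings' theorem supplies,
for each subtree and each high level, a prime that ramifies there and not in
the other subtrees. An analysis of inertia groups then shows that the high
levels of each subtree are maximal, and a second one shows that they are
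independent of the other subtrees.

We work instead with one vertex at a time. The field $K_\infty(\beta)$ is built
by extracting a $q$-th root of $z-c$ for each vertex $z$ of the tree. Away from
a fixed finite set of primes, these radicands are pairwise coprime
(Lemma~\ref{coprime}), so a prime dividing one of them is not ramified by
extracting roots of the others. By Siegel's theorem, all but finitely many of
the radicands have a prime divisor of multiplicity prime to $p$. Hence all but
finitely many of the extractions have degree exactly $q$, and both theorems
follow by counting degrees. There is no maximality criterion to prove and there
are no subtrees to reassemble. Faltings' theorem is not needed, and the case of
\cite{JL} that we use is proved in a few lines.

Several ingredients come from earlier work. The plan of combining eventual
stability with prime divisors of multiplicity prime to $p$ is that of
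\cite{HT}. Lemma~\ref{stable} is the Eisenstein-type argument of \cite{JL},
specialized to our situation. Lemma~\ref{coprime} unifies congruence arguments
made for selected primes in \cite[Propositions~3.1, 4.7 and~5.1]{HT}. Jones
\cite[proof of Theorem~1.1]{Jones} had already used strict preperiodicity in
this way for quadratic polynomials, and he applied Siegel's theorem to twists
of $y^2=g(f^2(x))$, with $g$ a factor of an iterate. We use his device in
Proposition~\ref{few}; see \cite{HJM, BHL} for related uses of Siegel's theorem
in higher degree. Those papers proceed level by level, with criteria that go
back to Stoll \cite{Stoll}. Our contribution is to state coprimality for the
whole tree and to use it, in Proposition~\ref{degree}, in place of the Galois
theory of \cite[Section~4]{HT}.

Section~\ref{prelim} fixes notation and treats eventual stability.
Section~\ref{primes} studies the prime divisors of the radicands, and
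Section~\ref{ram} counts degrees. The two theorems are deduced in
Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Preimage trees}\label{trees}

In Sections~\ref{prelim}--\ref{ram}, we take $K$ and $f$ as in
Theorem~\ref{main} and assume that $K$ contains the group $\mu_q$ of $q$-th
roots of unity. We fix a finite set $B\subset K$ of preperiodic points such
that
\begin{equation}\label{noreturn}
f^k(B)\cap B=\emptyset\qquad\text{for all }k\ge1.
\end{equation}
For Theorem~\ref{main}, only the case $B=\{\beta\}$ is needed.

The sets $T_n=f^{-n}(B)$, for $n\ge0$, are disjoint by \eqref{noreturn}. Let
$T$ be their union, and call $n$ the {\bf level} of a point of $T_n$. All
points of $T$ are preperiodic, so $c=f(0)$ is not in $T$. Thus each $z\in T$
has $q$ distinct preimages, namely the $q$-th roots of $z-c$, and adjoining one
of them to $K(z)$ adjoins them all. The number of points of level less than $n$
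is $|B|a_n$, where $a_n=(q^n-1)/(q-1)$. Therefore
\begin{equation}\label{upper}
[K(f^{-n}(B)):K]\le q^{|B|a_n}.
\end{equation}
We will show that this bound is sharp up to a constant factor.

\subsection{Eventual stability}

The next lemma is a special case of \cite[Theorem~1.3]{JL}.

\begin{lem}\label{stable}
There is an $N\ge0$ such that if $g$ is the minimal polynomial over $K$ of a
point of $T_N$, then $g\circ f^m$ is irreducible over $K$ for all $m\ge0$.
\end{lem}

\begin{proof}
Fix $\beta\in B$, and let $r_n$ be the number of monic irreducible factors of
$f^n(x)-\beta$ over $K$. Substituting $f^m(x)$ for $x$ shows that
$r_n\le r_{n+m}$, with equality only if every factor stays irreducible. So it
is enough to bound $r_n$ along an infinite set of $n$.

We have $v_\fp(\beta)\ge0$, for otherwise
$v_\fp(f^n(\beta))=q^nv_\fp(\beta)$ would be unbounded. Since $q$ is a power of
$p$, the map $f$ permutes the finite residue field of $\fp$. Hence
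$f^n(\beta)\equiv\beta\pmod\fp$ for infinitely many $n\ge1$, and for these $n$,
\[
f^n(x)-\beta\equiv f^n(x)-f^n(\beta)\equiv(x-\beta)^{q^n}\pmod\fp.
\]
Each monic irreducible factor $g$ of $f^n(x)-\beta$ is $\fp$-integral by
Gauss's lemma and reduces to a positive power of $x-\beta$, so
$v_\fp(g(\beta))\ge1$. Thus $r_n\le v_\fp(f^n(\beta)-\beta)$. This is bounded,
because $f^n(\beta)-\beta$ takes finitely many values for $n\ge1$, none of them
zero.
\end{proof}

\section{Primitive prime divisors}\label{primes}

The set $P=\bigcup_{k\ge0}f^k(B)$ is finite. Choose a finite set $S$ of primes
of $K$, containing those above $p$, so large that the ring $\fo_S$ of
$S$-integers is a principal ideal domain containing $c$ and $P$, and distinct
points of $P$ are incongruent modulo every prime not in $S$. All points of $T$
are then integral over $\fo_S$. A prime of a finite extension of $K$ is
{\bf outside $S$} if the prime of $K$ below it is not in $S$.

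\begin{lem}\label{coprime}
Let $L/K$ be a finite extension and $\fP$ a prime of $L$ outside $S$. Then
$\fP$ divides $z-c$ for at most one $z\in T\cap L$.
\end{lem}

\begin{proof}
All congruences are modulo $\fP$. First let $z,z'\in T\cap L$ be any two
congruent points, of levels $n\ge m$ respectively. Then $f^n(z)\in B$ and
$f^n(z')\in f^{n-m}(B)$ are congruent points of $P$. So $f^n(z)=f^n(z')$, and
$n=m$ by \eqref{noreturn}. In particular, congruent points have the same level.

Now suppose that $z\equiv z'\equiv c$ and $z\ne z'$. As $f^n(z)=f^n(z')$, there
is a largest $i<n$ with $f^i(z)\ne f^i(z')$. Put $y=f^i(z)$. Then
$f^i(z')=\zeta y$ with $1\ne\zeta\in\mu_q$, so $(1-\zeta)y\equiv0$. Since
$1-\zeta$ divides $q$, we get $y\equiv0$, and hence $f(y)\equiv c\equiv z$.
This is impossible, because $f(y)$ has level $n-i-1$ and $z$ has level $n$.
\end{proof}

We use the following form of Siegel's theorem \cite{Siegel}. It is proved, with
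explicit height bounds, in \cite[Theorems~2.1 and~2.2]{BEG}.

\begin{thm}[Siegel]\label{siegel}
If $h\in\fo_S[x]$ has degree at least $3$ and no repeated roots, and
$u\in\fo_S$ is nonzero, then $h(x)=uy^p$ has only finitely many solutions
$x,y\in\fo_S$.
\end{thm}

\begin{defn}
A point $z\in T$ is {\bf bad} if $p$ divides $v_\fq(z-c)$ for every prime $\fq$
of $K(z)$ outside $S$.
\end{defn}

\begin{prop}\label{few}
Only finitely many points of $T$ are bad.
\end{prop}

\begin{proof}
Take $N$ as in Lemma~\ref{stable}, and let $z$ be a bad point of level $N+2+m$
with $m\ge0$. Its minimal polynomial over $K$ is $g\circ f^{2+m}$, where
$g\in\fo_S[x]$ is the minimal polynomial of a point of $T_N$. So the norm of
$c-z$ from $K(z)$ to $K$ is $g(f^{2+m}(c))$. Since $z$ is bad, this norm
generates the $p$-th power of an ideal of $\fo_S$. Hence
\[
(g\circ f^2)(f^m(c))=uy^p,
\]
where $y\in\fo_S$ and $u$ lies in a fixed set of representatives for the finite
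group $\fo_S^*/(\fo_S^*)^p$. There are finitely many pairs $(g,u)$, and each
$g\circ f^2$ is irreducible of degree at least $4$. By Theorem~\ref{siegel},
$f^m(c)$ lies in a fixed finite set. As $c$ is not preperiodic, $m$ is bounded.
\end{proof}

\section{Ramification and degrees}\label{ram}

We now extract the roots one at a time.

\begin{prop}\label{degree}
Let $b$ be the number of bad points of $T$. Then for all $n\ge0$,
\[
[K(f^{-n}(B)):K]\ge q^{|B|a_n-b}.
\]
\end{prop}

\begin{proof}
List the points of $T$ as $z_1,z_2,\dots$ in order of nondecreasing level, and
set
\[
F_0=K,\qquad F_i=F_{i-1}(y_i),\quad\text{where }y_i^q=z_i-c.
\]
Each $F_i$ contains $f^{-1}(z_i)$. It follows that $z_i\in F_{i-1}$ for all $i$
and that $F_{|B|a_n}=K(f^{-n}(B))$. So it suffices to show that $q$ divides
$[F_i:F_{i-1}]$ whenever $z_i$ is not bad.

For such an $i$, choose a prime $\fq$ of $K(z_i)$ outside $S$ with
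$p\nmid v_\fq(z_i-c)$, and a prime $\fP$ of $F_{i-1}$ above $\fq$. Then $\fP$
divides $z_i-c$. By Lemma~\ref{coprime}, for each $j<i$ the number $z_j-c$ is a
unit at $\fP$, and so is the discriminant $\pm q^q(z_j-c)^{q-1}$ of
$x^q-(z_j-c)$. Thus each step of the tower
$F_0\subseteq\dots\subseteq F_{i-1}$ is unramified at the prime below $\fP$.
So $\fP$ is unramified over $K$, hence over $K(z_i)$, and
\[
v_\fP(z_i-c)=v_\fq(z_i-c)\not\equiv0\pmod p.
\]
Taking norms from $F_i$ to $F_{i-1}$ in the equation $y_i^q=z_i-c$ shows that
$(z_i-c)^{[F_i:F_{i-1}]}$ is a $q$-th power in $F_{i-1}$. Applying $v_\fP$, we
conclude that $q$ divides $[F_i:F_{i-1}]$.
\end{proof}

\section{Proof of Main Theorems}\label{proofs}

We no longer assume that $\mu_q\subset K$. Note that the hypotheses on $f$ are
preserved when $K$ is replaced by a finite extension.

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{degree}, applied to $B=\{\beta\}$ over $K'=K(\beta,\mu_q)$,
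gives
\[
|G_n(\beta)|\ge[K'(f^{-n}(\beta)):K']\ge q^{a_n-b}.
\]
The count that gave \eqref{upper}, applied to $t$ over $K(\mu_q,t)$, gives
$|\bG_n|\le[K(\mu_q):K]\,q^{a_n}$. Hence
\[
[\bG_n:G_n(\beta)]\le[K(\mu_q):K]\,q^b\qquad\text{for all }n.
\]
Any finitely many distinct cosets of $G_\infty(\beta)=\varprojlim G_n(\beta)$
in $\bG_\infty$ have distinct images in $\bG_n$ for large $n$. So the same
bound holds for $[\bG_\infty:G_\infty(\beta)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disjoint}]
If $\beta_j$ is strictly preperiodic, put $B_j=\{\beta_j\}$. If $\beta_j$ lies
in a cycle $C$, put $B_j=f^{-1}(C)\setminus C$ (compare
\cite[Remark~6.2]{HT}); the iterated preimages of $\beta_j$ are then the points
of $C$ and of the sets $f^{-n}(B_j)$, $n\ge0$. Let $B=\bigcup_jB_j$. Enlarging
$K$ can only enlarge the intersection in question, so we may assume that $K$
contains $\mu_q$ and $B$. In both cases,
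$K_\infty(\beta_j)=\bigcup_nK(f^{-n}(B_j))$.

Suppose that $\alpha\in B_j$ and $f^m(\alpha)\in B_k$ for some $m\ge0$. The
orbit of $\alpha$ contains both $\beta_j$ and $\beta_k$, so $j=k$. No point of
$B_j$ returns to $B_j$, so $m=0$. Thus the $B_j$ are disjoint and $B$ satisfies
\eqref{noreturn}.

Fix $j$, and consider the Galois extensions $E_n=K(f^{-n}(B_j))$ and
$E_n'=K(f^{-n}(B\setminus B_j))$ of $K$. By \eqref{upper} and
Proposition~\ref{degree},
\[
[E_n\cap E_n':K]=\frac{[E_n:K]\,[E_n':K]}{[E_nE_n':K]}
\le\frac{q^{|B|a_n}}{q^{|B|a_n-b}}=q^b.
\]
The intersection in the theorem is the increasing union of the fields
$E_n\cap E_n'$, so its degree is also at most $q^b$.
\end{proof}

\begin{rem}
Han and Tucker note that their proof extends, with extra work, to any $x^d+c$
with $d\ge2$ and $0$ not preperiodic, provided that the number of irreducible
factors of $f^n(x)-\beta$ is assumed to be bounded. Here the changes are slight.
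The assumption survives finite extension of $K$ and gives the conclusion of
Lemma~\ref{stable}. Put the primes dividing $d$ into $S$, and apply
Proposition~\ref{few} to each prime $p\mid d$. If $z_i$ is bad for none of
these $p$, the proof of Proposition~\ref{degree} shows that $[F_i:F_{i-1}]$ is
divisible by every prime power dividing $d$, and so equals $d$.
\end{rem}

\begin{thebibliography}{BDGHT21b}

\bibitem[BDGHT21a]{Uni}
A.~Bridy, J.~R. Doyle, D.~Ghioca, L.-C. Hsia, and T.~J. Tucker, \emph{Finite
index theorems for iterated Galois groups of unicritical polynomials}, Trans.
Amer. Math. Soc. \textbf{374} (2021), no.~1, 733--752.

\bibitem[BDGHT21b]{Question}
A.~Bridy, J.~R. Doyle, D.~Ghioca, L.-C. Hsia, and T.~J. Tucker, \emph{A
question for iterated Galois groups in arithmetic dynamics}, Canad. Math. Bull.
\textbf{64} (2021), no.~2, 401--417.

\bibitem[BEG13]{BEG}
A.~B\'erczes, J.-H. Evertse, and K.~Gy\H{o}ry, \emph{Effective results for
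hyper- and superelliptic equations over number fields}, Publ. Math. Debrecen
\textbf{82} (2013), 727--756; arXiv:1301.7168.

\bibitem[BHL17]{BHL}
M.~R. Bush, W.~Hindes, and N.~R. Looper, \emph{Galois groups of iterates of
some unicritical polynomials}, Acta Arith. \textbf{181} (2017), no.~1, 57--73.

\bibitem[BT19]{BT}
A.~Bridy and T.~J. Tucker, \emph{Finite index theorems for iterated Galois
groups of cubic polynomials}, Math. Ann. \textbf{373} (2019), no.~1-2, 37--72.

\bibitem[HJM15]{HJM}
S.~Hamblen, R.~Jones, and K.~Madhu, \emph{The density of primes in orbits of
$z^d+c$}, Int. Math. Res. Not. IMRN (2015), no.~7, 1924--1958.

\bibitem[HT25]{HT}
M.~Han and T.~J. Tucker, \emph{Finite index theorems for iterated Galois groups
of preperiodic points for unicritical polynomials}, arXiv:2508.00266, 2025.

\bibitem[JL17]{JL}
R.~Jones and A.~Levy, \emph{Eventually stable rational functions}, Int. J.
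Number Theory \textbf{13} (2017), no.~9, 2299--2318.

\bibitem[Jon08]{Jones}
R.~Jones, \emph{The density of prime divisors in the arithmetic dynamics of
quadratic polynomials}, J. Lond. Math. Soc. (2) \textbf{78} (2008), no.~2,
523--544.

\bibitem[Jon13]{Survey}
R.~Jones, \emph{Galois representations from pre-image trees: an arboreal
survey}, Publ. Math. Besan\c{c}on Alg\`ebre Th\'eorie Nr. (2013), 107--136.

\bibitem[Sie29]{Siegel}
C.~L. Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen},
Abh. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), no.~1.

\bibitem[Sto92]{Stoll}
M.~Stoll, \emph{Galois groups over $\mathbb{Q}$ of some iterated polynomials},
Arch. Math. (Basel) \textbf{59} (1992), no.~3, 239--244.

\end{thebibliography}

\end{document}
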